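\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[]{The Grushin hemisphere as a limit\\ of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that the $n$-dimensional Grushin hemisphere is a Gromov--Hausdorff limit of spheres $S^{m+n}$ with $\Ric\ge 1$. We give a simpler proof. Our spheres are convex hypersurfaces in the product of the open hemisphere with $\R^{m+1}$, and the curvature bound follows from the Gauss equation and one application of the Cauchy--Schwarz inequality.
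\end{abstract}

\maketitle

Gromov--Hausdorff limits of manifolds with a fixed dimension and a common lower Ricci bound are called Ricci limit spaces. Their structure theory goes back to Cheeger and Colding \cite{ChCo97}. Pan and Wei \cite{PanWei} found the first examples whose Hausdorff dimension is larger than their rectifiable dimension, and Dai, Honda, Pan, and Wei \cite{DHPW} described these examples as completions of the metrics $dx^2+x^{-2\alpha}dy^2$ on the halfplane $\{x>0\}$. As Montgomery observed (see \cite{Pan}), each of them is one half of a Grushin plane, a basic example in subRiemannian geometry.

The Grushin plane has a compact counterpart, the Grushin sphere \cite{BCGGJ}, which is Riemannian away from its equator. Following \cite{Pan}, by the $n$-dimensional \emph{Grushin hemisphere} we mean the metric completion $\overline X$ of the open hemisphere $X$ with the Riemannian metric
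$$g=dr^2+\cot^2 r\,ds_{n-1}^2,\qquad 0<r\le \pi/2.$$
Here $ds_{n-1}^2$ is the metric of the unit sphere $S^{n-1}$, the pole is at $r=\pi/2$, and the completion adds the equator $r=0$.

The purpose of this note is to give a simpler proof of the following theorem of Pan \cite{Pan}.

\begin{thmA}
Let $n\ge 2$ and $m\ge 8(n-1)$ be integers. The standard sphere $S^{m+n}$ carries smooth Riemannian metrics $g_\eps$, $0<\eps<1$, such that
$$\Ric(g_\eps)\ge \frac{m-1}{4}>1$$
and $(S^{m+n},g_\eps)$ converges to $\overline X$ in the Gromov--Hausdorff sense as $\eps\to 0$.
\end{thmA}

The range of $m$ is the one obtained in \cite{Pan}. The lower bound stated there is $\Ric\ge1$.

Later work has approached Grushin halfspaces through weighted curvature. Rizzi and Stefani \cite{RS} proved RCD conditions for weighted Grushin halfplanes, and Borza and Tashiro \cite{BT} did so for a family of $2$-dimensional Grushin hemispheres. These arguments work on the space itself and do not produce approximating manifolds. In the opposite direction, Navarro and Pan \cite{NP} showed that a subRiemannian manifold without boundary that is not Riemannian satisfies no CD$(K,N)$ condition with $N<\infty$, for any Radon measure of full support.

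The proof in \cite{Pan} chooses two warping functions depending on a parameter, differentiates them twice, and estimates three Ricci curvatures separately, one of them by splitting the range of $r$ into two cases. We avoid these calculations by taking the hypersurfaces
$$|z|^2+\eps^2=2\eps\sin r\qquad\text{in } X\times\R^{m+1},$$
where $z\in\R^{m+1}$. They are convex, and $m$ of their principal curvatures are large. In the Gauss equation this outweighs the negative curvature of $X$. The only curvature we compute directly is that of the fixed metric $g$.

Several ideas here are borrowed. The fibers of our hypersurfaces have radius roughly proportional to $\sqrt{\sin r}$, as do those in \cite{Pan}. Trading a weighted Ricci bound for small sphere fibers is the method of Lott \cite{Lott}. Closing up a manifold with boundary as a hypersurface in a product, and then applying the Gauss equation, appears in the doubling construction of Gromov and Lawson \cite{GL}. The proof uses no result from these papers. It needs only textbook formulas for warped products and hypersurfaces, for which we refer to \cite{Pet}.

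\section{Construction}

Put $\rho=\sin r$. The coordinates $x=(\cos r)\theta$, $\theta\in S^{n-1}$, identify $X$ with the open unit ball of $\R^n$. In them $\rho=\sqrt{1-|x|^2}$ and $g=\rho^{-2}|dx|^2$, so $\rho$ and $g$ are smooth at the pole.

Recall that for $g=dr^2+h(r)^2ds_{n-1}^2$, all sectional curvatures lie between $-h''/h$ and $(1-h'^2)/h^2$, and $\Hess\rho=\rho''dr^2+\rho'(h'/h)(g-dr^2)$. For $h=\cot r$ the two curvatures are $-2/\rho^2$ and $-(1+\rho^2)/\rho^2$, while $\rho''=-\rho$ and $\rho'h'/h=-1/\rho$. Hence, on all of $X$,
\begin{equation}\label{eq:X}
-\frac{2}{\rho^2}\le \sec\le 0,\qquad |d\rho|^2=1-\rho^2,\qquad \Hess\rho\,(v,v)=\frac{d\rho(v)^2-|v|^2}{\rho}\le 0 .
\end{equation}

For $0<\eps<1$, let $g_\eps$ be the metric induced by the Riemannian product $X\times\R^{m+1}$ on
$$M_\eps=\{(x,z)\in X\times \R^{m+1}:\ |z|^2+\eps^2=2\eps\rho(x)\}.$$
As a subset of $\R^n\times\R^{m+1}$, this is the level set
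$$|x|^2+\frac{(|z|^2+\eps^2)^2}{4\eps^2}=1.$$
The left side is less than $1$ at the origin, and along each ray from the origin it increases to infinity with positive derivative. Thus $M_\eps$ is a smooth radial graph over the standard sphere $S^{m+n}$.

\medskip
We first estimate the shape operator $S$ of $M_\eps$ in $X\times\R^{m+1}$. Since $M_\eps$ is a level set of $F=\frac12|z|^2-\eps\rho$, we have $\langle SV,V\rangle=\kappa\Hess F(V,V)$ for tangent vectors $V$, where $\kappa=1/|\nabla F|$. On $M_\eps$,
$$0<|\nabla F|^2=|z|^2+\eps^2(1-\rho^2)\le 2\eps\rho .$$
Let $V=(v,w)$ be tangent to $M_\eps$, that is, $\eps\,d\rho(v)=\langle z,w\rangle$. The Cauchy--Schwarz inequality gives $\eps^2d\rho(v)^2\le(2\eps\rho-\eps^2)|w|^2$, or equivalently
$$|w|^2\ge \frac{\eps}{2\rho}\left(|w|^2+d\rho(v)^2\right).$$
Together with \eqref{eq:X}, this yields
$$\Hess F(V,V)=|w|^2+\frac{\eps}{\rho}\left(|v|^2-d\rho(v)^2\right)\ge\frac{\eps}{2\rho}\left(|w|^2+2|v|^2-d\rho(v)^2\right).$$
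Now use $\kappa^2\ge 1/(2\eps\rho)$, $d\rho(v)^2\le(1-\rho^2)|v|^2$, and $\rho\le1$ to get
\begin{equation}\label{eq:S}
\kappa\langle SV,V\rangle\ \ge\ \frac{|w|^2+(1+\rho^2)|v|^2}{4\rho^2}\ \ge\ \frac{|v|^2}{4\rho^2}+\frac{|V|^2}{4}.
\end{equation}
In particular, $S$ is positive definite.

\medskip
Next comes the Ricci curvature. Write $N$ for the unit normal, $\overline R$ and $\overline{\Ric}$ for the curvatures of $X\times\R^{m+1}$, and $Q=(\tr S)S-S^2$. The Gauss equation and the bounds on $\sec$ in \eqref{eq:X} give
\begin{align*}
\Ric(V,V)&=\overline{\Ric}(V,V)-\overline R(V,N,N,V)+\langle QV,V\rangle\\
&\ge -\frac{2(n-1)}{\rho^2}|v|^2+\langle QV,V\rangle .
\end{align*}
At $(x,z)\in M_\eps$, take an $m$-dimensional space $E$ of vectors $(0,w)$ with $w\perp z$. These vectors are tangent to $M_\eps$, and $S$ acts on them as multiplication by $\kappa$, because $\Hess F$ is the identity on the factor $\R^{m+1}$. So $S$ and $Q$ preserve $E$ and its orthogonal complement $E^\perp$. Each eigenvalue of $Q$ is a principal curvature times the sum of all the others, and these are positive. Therefore
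$$Q\ge (m-1)\kappa S\ \text{ on } E,\qquad Q\ge m\kappa S\ \text{ on }E^\perp .$$
Apply \eqref{eq:S} to the components of $V$ in $E$ and in $E^\perp$, whose $X$-parts are $0$ and $v$ respectively. We obtain
$$\Ric(V,V)\ \ge\ \frac{m-8(n-1)}{4\rho^2}|v|^2+\frac{m-1}{4}|V|^2\ \ge\ \frac{m-1}{4}|V|^2 .$$

\medskip
It remains to verify the convergence. Let $d$ and $d_\eps$ be the distances of $g$ and $g_\eps$. The projection $P(x,z)=x$ is $1$-Lipschitz and maps $M_\eps$ onto the compact set $X_\eps=\{r\ge r_\eps\}$, where $r_\eps=\arcsin(\eps/2)\le\eps$. Moving along meridians shows that $X_\eps$ is $\eps$-dense in $\overline X$.

Take $p=(x,z)$ and $p'=(x',z')$ in $M_\eps$. Since $\cot r$ is decreasing, replacing $r$ by $\max\{r,r_\eps\}$ does not lengthen curves. Hence a shortest path $\gamma$ from $x$ to $x'$ within $X_\eps$ is a minimizing geodesic of $X$. By \eqref{eq:X}, the function $f=\sqrt{2\eps\rho(\gamma)-\eps^2}$ is concave. Its values lie in $[0,\sqrt{2\eps}]$, so its total variation is at most $2\sqrt{2\eps}$. Write $z=|z|e$ with $|e|=1$. The curve $(\gamma,fe)$ in $M_\eps$ joins $p$ to the fiber $P^{-1}(x')$, which contains $p'$ and is a point or a round $m$-sphere of radius at most $\sqrt{2\eps}$. Therefore
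$$d(x,x')\le d_\eps(p,p')\le d(x,x')+(2+\pi)\sqrt{2\eps}.$$
Thus $P:M_\eps\to\overline X$ is an $8\sqrt\eps$-Gromov--Hausdorff approximation, and the proof of Theorem A is complete. \qed

\begin{rem}
The equation of $M_\eps$ can be explained as follows. Without the term $\eps^2$, the fibers would have radius $\sqrt{2\eps\rho}$. The Bakry--\'Emery tensor associated with such fibers satisfies, by \eqref{eq:X},
$$\Ric(g)-m\frac{\Hess\sqrt\rho}{\sqrt\rho}\ \ge\ \left(\frac{m-8(n-1)}{4\rho^2}+\frac m4\right)g,$$
which accounts for the condition on $m$. The term $\eps^2$ closes the fibers smoothly before they reach the equator. It is also large enough to absorb $\eps^2|d\rho|^2$ in the bound for $|\nabla F|^2$.
\end{rem}

\begin{rem}
The limit measure is easy to read off. The pushforward of the volume of $M_\eps$ under $P$ has density $\mathrm{vol}(S^m)\,|z|^{m-1}|\nabla F|$ on $X_\eps$ with respect to $\mathrm{vol}_g$. After division by $\mathrm{vol}(S^m)(2\eps)^{m/2}$, this density converges pointwise to $\rho^{m/2}$ and is bounded by it. Since $\rho^{m/2}\cot^{n-1}r$ is bounded, dominated convergence applies. The limit renormalized measure is therefore a constant multiple of $(\sin r)^{m/2}\,\mathrm{vol}_g$.
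\end{rem}

\end{document}
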